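\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\B{\mathcal{B}}
\def\LL{\mathcal{L}}

\begin{document}
\title{On saturation for symmetric and exterior squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an irreducible representation of a general linear group. Which irreducible representations occur in its symmetric square, and which in its exterior square? We give a criterion by linear programming. It follows that exterior squares have the saturation property, that symmetric squares have it for odd dilations, and that both questions can be decided in polynomial time. The proof is a rounding argument for a variant of Knutson and Tao's honeycombs.
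\end{abstract}

\section{Introduction}

The saturation theorem of Knutson and Tao \cite{KT} says that a Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ is nonzero as soon as $c_{N\lambda,N\mu}^{N\nu}$ is nonzero for some $N\geq1$. The constituents of a tensor product are therefore determined by linear inequalities, and can be recognized in polynomial time \cite{DM,MNS}. Much less is known about plethysms, whose decomposition is Problem 9 on Stanley's list \cite{Sta}. Mulmuley \cite[Problem 1.1.2]{Mu} raised the problem of deciding whether a plethysm coefficient vanishes, and proposed to solve it through a form of saturation. In general the problem is NP-hard \cite{FI}. Here we solve it for the plethysms $s_2[s_\lambda]$ and $s_{11}[s_\lambda]$, with $\lambda$ arbitrary. We first fix some notation.

Let $V_\lambda$ be the irreducible representation of $GL_n(\C)$ whose highest weight is the partition $\lambda$. For $|\nu|=2|\lambda|$, let $a^+(\lambda,\nu)$ and $a^-(\lambda,\nu)$ be the multiplicities of $V_\nu$ in $S^2V_\lambda$ and in $\Lambda^2V_\lambda$. Their sum is $c_{\lambda\lambda}^\nu$. They do not depend on $n$, provided that $\lambda$ and $\nu$ have at most $n$ parts.

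\begin{thm}\label{sat}
Let $N\geq 1$.
\begin{enumerate}
\item[(i)] If $V_{N\nu}$ occurs in $\Lambda^2V_{N\lambda}$, then $V_\nu$ occurs in $\Lambda^2V_\lambda$.
\item[(ii)] If $V_{N\nu}$ occurs in $S^2V_{N\lambda}$ and $N$ is odd, then $V_\nu$ occurs in $S^2V_\lambda$.
\end{enumerate}
\end{thm}

The parity condition in (ii) is needed already for $\lambda=(1)$ and $\nu=(1,1)$. We deduce the theorem from a more precise one. Call the pair $(\lambda,\nu)$ \emph{mixed} if $a^+(\lambda,\nu)$ and $a^-(\lambda,\nu)$ are both positive, and set
\[
\varepsilon(\nu)=(-1)^{\nu_2+\nu_4+\nu_6+\cdots}.
\]
If the pair is not mixed, then $a^{\varepsilon(\nu)}(\lambda,\nu)=c_{\lambda\lambda}^\nu$; see \eqref{trace}. So the whole question is to recognize the mixed pairs. The answer uses Speyer's skeps \cite{Sp}. These are triangular arrays satisfying explicit linear inequalities, which we recall in \S\ref{skeps}.

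\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(i)] $(\lambda,\nu)$ is mixed;
\item[(ii)] $(N\lambda,N\nu)$ is mixed for some $N\geq1$;
\item[(iii)] there is a real skep for $(\lambda,\nu)$ in which some entry at the center of a square is strictly less than the average of the entries at two opposite corners of that square.
\end{enumerate}
\end{thm}

\begin{thm}\label{alg}
There is a deterministic polynomial-time algorithm which, given partitions $\lambda$ and $\nu$ of any length with parts written in binary, decides whether $V_\nu$ occurs in $S^2V_\lambda$ and whether it occurs in $\Lambda^2V_\lambda$.
\end{thm}

Carr\'e and Leclerc \cite{CL} gave a positive rule for $a^\pm(\lambda,\nu)$, which counts Yamanouchi domino tableaux whose spin has a given parity; see \cite{MT} for later work on splitting squares. Because of the parity condition, this rule does not turn positivity into a linear program. A polynomial-time algorithm was known when the number of parts of $\nu$ is fixed \cite{CHPPW}. For $c_{\lambda\lambda}^\nu\leq2$, the equivalence of (i) and (ii) in Theorem \ref{main} can be extracted from the known stretching behavior of small Littlewood--Richardson coefficients \cite{KTW,Ik,Sh}. We do not use those results.

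Our proof follows Knutson and Tao in deforming a plane graph along its cycles until it becomes integral; see \cite{MPW} for a recent account of this method, and \cite{OAI} for a related argument with paths in type $D$. The additional difficulty is that we need an integer point which is \emph{not fixed} by a certain piecewise linear involution. This is an open condition, and rounding can destroy it.

\begin{rem}
A large multiplicity does not make a pair mixed. For $\lambda=(3,2,1)$ and $\nu=(4,4,2,2)$, there are $N+1$ copies of $V_{N\nu}$ in $V_{N\lambda}\otimes V_{N\lambda}$, and all of them are symmetric. Also, Theorem \ref{sat} does not extend to cubes: $V_{(21,15)}$ occurs in $S^3V_{(12)}$, but $V_{(7,5)}$ does not occur in $S^3V_{(4)}$ (cf.~\cite{KM}).
\end{rem}

The rest of the paper has four sections. In \S 2 we translate the problem into one about plane diagrams and their ``islands'', and explain how to deform a diagram. In \S 3 we show that, if no integral diagram has an island, then all real diagrams are tied to a fixed grid of lines. In \S 4 we use this to round a diagram without losing its island. The theorems above are deduced in \S 5.

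\section{Skeps and diagrams}

From now on $n=2m$ is even, and $\lambda,\nu$ are padded with zeros to length $n$.

\subsection{Preliminaries on skeps}\label{skeps}
Let $T=\{(p,q)\in\R^2: |p|\leq q\leq m\}$. The lines $p\in\Z$ and $q\in\Z$ cut $T$ into \emph{tiles}. These are unit squares, together with half-squares along the two slanted sides. The \emph{center} of a tile is the center of the unit square containing it. Let $T^+=T\cap\Z^2$, and let $T^-$ be the set of centers. For a function $g:T^+\cup T^-\to\R$, write
\[
X(z)=g(z+(1,0))-g(z),\qquad Y(z)=g(z)-g(z+(0,1)).
\]
We call $g$ a \emph{real skep} for $(\lambda,\nu)$ if
\begin{equation}\label{ineq}
X(z)\geq X(z+(\tfrac12,\pm\tfrac12)),\qquad Y(z)\leq Y(z+(\pm\tfrac12,\tfrac12)),\qquad Y(0,0)\geq0
\end{equation}
whenever the terms are defined, and if $g$ has the following boundary values. We have $g(-m,m)=0$. Its successive increments from $(-m,m)$ to $(m,m)$ are $\nu_1,\ldots,\nu_n$ along the top of $T$, and $\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots,\lambda_n,\lambda_n$ along the slanted sides. This is the definition of \cite{Sp}, in the coordinates $p=(j-i)/2$, $q=(i+j)/2$. The real skeps form a rational polytope.

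Let $G$ be the restriction of $g$ to $T^+$. Cut each square tile along a diagonal whose ends have the larger sum of values of $G$, and extend $G$ linearly over the resulting triangles and over the half-squares. Put
\[
d(z)=g(z)-G(z),\qquad z\in T^-.
\]
Thus $d$ vanishes at the centers of the half-squares. Let $\kappa$ be the operation which keeps $G$ and replaces $d$ by $-d$.

\begin{prop}\label{known}
\begin{enumerate}
\item[(i)] \cite{Sp} The number of integer skeps for $(\lambda,\nu)$ is $c_{\lambda\lambda}^\nu$, and $\kappa$ is an involution on them.
\item[(ii)] If $F$ is the number of integer skeps fixed by $\kappa$, then
\begin{equation}\label{trace}
a^+(\lambda,\nu)-a^-(\lambda,\nu)=\varepsilon(\nu)F.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Part (ii) combines three known results. First, $\kappa$ is the middle step of the octahedron recurrence, and Speyer's bijection between skeps and hives carries it to the Henriques--Kamnitzer commutor on hives \cite[\S3]{Sp}. Second, that commutor corresponds to the crystal commutor acting on the highest weight elements of weight $\nu$ in the tensor square of the crystal of $V_\lambda$ \cite{HK}. Third, Drinfeld's unitarized commutor preserves the crystal lattice, and on the components of highest weight $\nu$ it reduces to the crystal commutor times $(-1)^{\langle2\lambda-\nu,\rho^\vee\rangle}=\varepsilon(\nu)$ \cite{KaT}. Drinfeld's commutor is an involution specializing to the flip at $q=1$. Its trace on the multiplicity space of $V_\nu$ is therefore the left side of \eqref{trace}, and reduction to the crystal gives the right side.
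\end{proof}

Formulas of the type \eqref{trace} go back to \cite{BZ,Ste}. We see that $(\lambda,\nu)$ is mixed exactly when some integer skep has $d\neq0$.

For an edge $e$ shared by two tiles, let the \emph{gap} $b_e$ be the amount by which the slope of $G$ drops across $e$.

\begin{lemma}\label{fiber}
A function $g$ with the above boundary values is a real skep if and only if $Y(0,0)\geq0$ and
\[
|d(z)-d(z')|\leq b_e/2
\]
for every edge $e$ shared by two tiles, with centers $z$ and $z'$.
\end{lemma}

\begin{proof}
Say $e$ is vertical and $z$ is on its left. By \eqref{ineq}, $g(z')-g(z)$ must be at most the values of $X$ on the horizontal edges of the left tile, and at least those on the right tile. Since $G$ is concave on each tile, the two resulting bounds are the horizontal slopes of $G$ just to the left and just to the right of $e$. Their difference is $b_e$ and their average is $G(z')-G(z)$. Horizontal edges $e$ account in the same way for the inequalities on $Y$.
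\end{proof}

The functions $G$ coming from real skeps thus form a polytope $\B$. It consists of those $G$ with the given boundary values which are concave and have $Y(0,0)\geq0$.

\subsection{Diagrams and their islands}
Denote by $N,S,E,W,NE,\ldots$ the vectors $(0,1)$, $(0,-1)$, $(1,0)$, $(-1,0)$, $(1,1),\ldots$ in the $(x,y)$-plane. A \emph{diagram} for $(\lambda,\nu)$ is a plane graph with finitely many straight edges in these eight directions, carrying positive integer multiplicities, such that:
\begin{itemize}
\item at each vertex the outgoing vectors, or \emph{half-edges}, sum to zero when counted with multiplicity, and are not all collinear;
\item the unbounded edges, or \emph{rays}, go north along $x=\nu_i$ for $i\leq n$, southeast along $x+y=2\lambda_i$ for $i\leq m$, and southwest along $x-y=2\lambda_i$ for $i>m$;
\item all vertices lie in the half-plane $y\geq0$.
\end{itemize}
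Crossing points count as vertices. We call the line $y=0$ the \emph{wall}.

To $G\in\B$ we associate the corner locus of
\[
f(x,y)=\max_{(p,q)\in T^+}\bigl(G(p,q)-px+qy\bigr).
\]
This is a bijection from $\B$ onto the set of diagrams, by the usual duality between plane tropical curves and regular subdivisions \cite[Chapter 3]{MS}. Indeed, the cells dual to a diagram are lattice polygons with sides in our four directions, so they are unions of halves of unit squares. Under this duality a triangle of $G$ corresponds to the vertex $(X,Y)$ given by its horizontal and vertical edges. The positive gaps are the lengths of the bounded horizontal and vertical edges of the diagram. We identify $G$ with its diagram.

An \emph{island} of a diagram is a bounded connected component of the union of its vertices and its diagonal edges. A vertex on the wall has a downward half-edge, which is a ray, so islands do not meet the wall. In terms of $G$, join two adjacent tiles whenever the gap between them is zero. The islands then correspond to the classes of tiles which contain no half-square. A \emph{lattice diagram} is a diagram whose vertices all lie in $\Z^2$.

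\begin{lemma}\label{island}
A diagram comes from a real skep with $d\neq0$ if and only if it has an island, and then it comes from one with $d<0$ somewhere. If some lattice diagram has an island, then $(\lambda,\nu)$ is mixed.
\end{lemma}

\begin{proof}
By Lemma \ref{fiber}, $d$ is constant on each class of tiles, and so vanishes outside the islands. Conversely, we may take for $d$ any sufficiently small multiple of the indicator function of an island. For a lattice diagram, $G$ is integral on $T^+$. The real skeps extending $G$ are then cut out by integer bounds on differences of values of $g|_{T^-}$, with integer boundary values, so they form a polytope with integer vertices. If there is an island, this polytope has positive dimension, and one of its vertices has $d\neq0$.
\end{proof}

\subsection{Deforming a diagram}\label{deform}
A \emph{node} is a multiset of half-edges which, up to the symmetries of the square, is one of
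\[
\mathsf{Y}=\{N,E,SW\},\qquad \mathsf{X}=\{N,S,E,W\},\qquad \mathsf{Z}=\{N,N,SW,SE\}.
\]
The half-edges at a vertex can be partitioned into nodes and opposite pairs. To see this, remove opposite pairs as long as possible. Up to symmetry, what remains is $r$ copies of $SW$ and $r'\leq r$ copies of $SE$, together with $r+r'$ copies of $N$ and $r-r'$ copies of $E$. We always merge a horizontal pair and a vertical pair into a node $\mathsf X$ when both are present.

Choose such a partition at each vertex with $y>0$, and match the half-edges at the two ends of each multiple edge. Regarding opposite pairs as edges passing straight through, we obtain an abstract graph $\Gamma$, which we call a \emph{resolution} of the diagram. It is mapped onto the part of the diagram in $y>0$, and its vertices are the nodes. Its ends are the $n$ northward rays and $n$ ends on the wall, at the points $(2\lambda_i,0)$.

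The \emph{moment} of an edge with direction $a$ through the point $P$ is $P\wedge a$. The outgoing moments at a node sum to zero. An edge is \emph{integral} if its moment is an integer, that is, if its line meets $\Z^2$, and \emph{fractional} otherwise. All ends are integral. Reducing moments modulo $\Z$, we conclude that \emph{every fractional edge of $\Gamma$ lies on a cycle of fractional edges}.

Given an oriented cycle in $\Gamma$ and a small real number $s$, we may \emph{slide} along the cycle by adding $s$ to the moment of each of its edges. This moves them to their right when $s>0$. For either sign of $s$, the result is again a diagram, once the nodes are redrawn as follows. Suppose that the cycle passes through a node at $P$ by the half-edges $a$ and $b$.
\begin{itemize}
\item[($\mathsf Y$)] The node is translated parallel to its third half-edge.
\item[($\mathsf X$)] If $a=-b$, the node is translated perpendicular to $a$. Otherwise it splits into two vertices joined by a diagonal edge. These are $P$ and $P+|s|(a+b)$ for one sign of $s$, and $P-|s|a$ and $P-|s|b$ for the other.
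\item[($\mathsf Z$)] If $a$ and $b$ are both diagonal, the node is translated parallel to its doubled half-edge. Otherwise, say that $a$ is one of the doubled half-edges. The node splits into two vertices of type $\mathsf Y$, joined by an edge perpendicular to $a$. Let $c$ be the diagonal half-edge on the side toward which $a$ moves. Then one of the new vertices is $P+|s|c$ if $b\neq c$, and is the translate of $P$ by $|s|$ perpendicular to $a$ if $b=c$.
\end{itemize}

We also need a one-sided version. Let $a\neq -b$ be half-edges at a vertex $P$ which make an angle of $90^\circ$ or $135^\circ$. Then $a+b$ is a multiple of one of our eight vectors. We can \emph{pinch} $a$ and $b$ by letting them start at a nearby point $P+\tau(a+b)$, $\tau>0$, and joining this point to $P$ by an edge of vector $a+b$. This moves both edges toward the inside of the angle. We can therefore also slide along a closed path which makes some turns of this kind outside nodes, for one sign of $s$, provided that these turns are all to the same side.

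\section{The position of the vertices}

Call a point $(x,y)\in\Z^2$ \emph{even} or \emph{odd} according to the parity of $x+y$. Let $\LL$ be the union of the lines $x+y\in2\Z$ and $x-y\in2\Z$. It contains the even points and the diagonal rays, and its complement consists of open diamonds centered at the odd points.

\begin{thm}\label{grid}
Suppose that no lattice diagram for $(\lambda,\nu)$ has an island. Then, in every diagram for $(\lambda,\nu)$,
\begin{enumerate}
\item[(i)] all vertices lie on $\LL$, and
\item[(ii)] all diagonal edges are contained in $\LL$.
\end{enumerate}
Moreover, a diagram whose edges are all integral is a lattice diagram.
\end{thm}

\begin{rem}
Part (ii) implies that no slide can move a diagonal edge. We will use it in this form in \S4.
\end{rem}

\begin{proof}
We first claim that a diagram whose edges are all integral has only even points as vertices. Any vertex outside $\Z^2$ is the center of a unit square, where the two diagonals cross. Replace one copy of each of these diagonals by the four sides of the square. This keeps the diagram balanced, creates vertices at the odd corners of the square, and destroys no vertex in $\Z^2$. So, if the claim fails, repeating this step gives a lattice diagram with an odd vertex. In a lattice diagram, diagonal edges join vertices of the same parity, and diagonal rays start at even vertices. The odd vertex therefore lies in an island, contrary to hypothesis. This proves the claim, and with it the last assertion.

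(i) For a point $P=(x,y)$, put $u=x-y$ and $w=x+y$. Define its \emph{depth} to be the smaller of the distances from $u$ and from $w$ to $2\Z$. The depth is zero exactly on $\LL$, and is one exactly at the odd points. The pairs $(G,P)$, with $G\in\B$ and $P$ a vertex of $G$, form a compact set, by the description of vertices through the triangles of $G$. Choose a pair for which the depth of $P$ is maximal, and suppose that it is positive. Then $P$ is not on the wall.

Suppose first that the depth is one. Among the diagrams having $P$ as a vertex, choose one which maximizes $\Phi(G)=\sum_{z\in T^+}\exp G(z)$. If it has a fractional edge, slide along a fractional cycle to get diagrams $G_s$ and $G_{-s}$, both different from $G$. They still have $P$ as a vertex, since the edges through $P$ are integral. On each region of the complement of the diagram, away from its boundary, the slide changes $f$ by $s$ times a fixed integer. Hence $G_s+G_{-s}=2G$ at the vertices of the subdivision of $T$ defined by $G$. By concavity, $G_s+G_{-s}\geq2G$ everywhere. Thus $\Phi(G_s)+\Phi(G_{-s})>2\Phi(G)$, which is impossible. So all edges are integral, and this contradicts the claim.

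Now suppose that the depth is less than one. The remaining argument is local and respects the symmetries of $\LL$. So we may choose coordinates at $P$ in which $0<u\leq w\leq1$ and $u<1$. Fix a resolution. At $P$ there is either a node, or a crossing of two edges of $\Gamma$ of which at least one is diagonal. We treat this node or crossing in two cases.

\emph{Case 1: $u<w$.} Here $x$, $y$ and $u$ are not integers, and it is enough to produce a nearby vertex with larger $u$.
\begin{itemize}
\item If the node or crossing involves an edge on which $u$ is constant, slide along a cycle through that edge. The moved edge still carries a vertex near $P$.
\item For any other node $\mathsf Y$, slide along a cycle through its horizontal edge. The node moves vertically or with $w$ constant, and so $u$ changes.
\item For any other crossing, slide along a cycle through its horizontal or vertical edge. Then $y$, respectively $x$, changes by $\pm s$, while $w$ changes by $0$ or $\pm s$. So $u=w-2y=2x-w$ changes.
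\item For a node $\mathsf X$, slide along any cycle through it. If $a=-b$, then $u$ changes. Otherwise $u$ is positive on at least one of $a+b$, $-a$ and $-b$.
\end{itemize}
In each instance one sign of $s$ increases $u$, and we have a contradiction.

\emph{Case 2: $u=w$.} Here $P=(x,0)$ with $0<x<1$. The horizontal edges at $P$ are integral and all the others are fractional. It suffices to produce a vertex at $(x+s,0)$ or $(x+s,\pm s)$ with $s>0$ small. The first point is deeper than $P$, and the second has the same depth and falls under Case 1. We slide along fractional cycles.

A node $\mathsf Y$ or $\mathsf X$, a node $\mathsf Z$ with a doubled horizontal half-edge, and a crossing with a horizontal edge all move horizontally. For a node $\mathsf Z$ with a doubled vertical half-edge, move one of the vertical half-edges to the right and apply ($\mathsf Z$).

There remains a crossing of two non-horizontal edges $e_1$ and $e_2$, where we may assume that $e_2$ is diagonal. Take a cycle through $e_1$. If it avoids $e_2$, the crossing moves along $e_2$. If it traverses both edges upward, or both downward, the crossing moves horizontally. Otherwise the cycle consists of an arc joining the two upper half-edges at $P$ and an arc joining the two lower ones. Reverse the orientation of the second arc, and add $s$ to all the moments. The upper half of $e_1$ and the lower half of $e_2$ now meet at one of the points $(x\pm s,0)$, and the other two halves meet at the other. For one sign of $s$, a horizontal edge between these points, of multiplicity one or two, restores the balance. This gives the required vertex, and (i) is proved.

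(ii) Let $e$ be a diagonal edge of a resolution, not contained in $\LL$. It cannot end on the wall, so it ends at a node $P$. By (i), $P$ lies on a line $\ell$ of $\LL$ perpendicular to $e$. Then $P\notin\Z^2$, so neither coordinate of $P$ is an integer.

If the node is of type $\mathsf Y$, a slide along a fractional cycle through its horizontal edge moves it vertically or along $e$. If it is of type $\mathsf Z$, its other diagonal half-edge lies on $\ell$ and is integral. Take a fractional cycle through one of the doubled half-edges, and move that half-edge toward the side of $e$. By ($\mathsf Z$), we get a vertex displaced from $P$ along $e$, horizontally or vertically. In all cases the new vertex is off $\LL$, contradicting (i).
\end{proof}

\section{Rounding a diagram with an island}

\begin{thm}\label{round}
If some diagram for $(\lambda,\nu)$ has an island, then $(\lambda,\nu)$ is mixed.
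\end{thm}

To prove the theorem we will take a minimal counterexample, and show that its fractional edges form polygons which can be inflated until they are integral. The reduction to a connected resolution uses the following observation. We write $\cup$ for the union of two partitions as multisets of parts.

\begin{lemma}\label{union}
If $(\lambda^0,\nu^0)$ is mixed and $c_{\lambda^1\lambda^1}^{\nu^1}>0$, then $(\lambda^0\cup\lambda^1,\nu^0\cup\nu^1)$ is mixed.
\end{lemma}

\begin{proof}
The involution $\omega$ takes the pair $\{s_2[s_\lambda],s_{11}[s_\lambda]\}$ to the same pair for the conjugate partition \cite[\S I.8]{Mac}. So both hypotheses and the conclusion are invariant under conjugation, which turns unions into sums. It is thus enough to treat $(\lambda^0+\lambda^1,\nu^0+\nu^1)$. Let $R=\bigoplus_\lambda V_\lambda$, with the Cartan product. Then $R\otimes R$ is a domain, and the flip is a ring automorphism of it. Multiply a symmetric and an antisymmetric highest weight vector for $(\lambda^0,\nu^0)$ by one highest weight vector for $(\lambda^1,\nu^1)$ which is an eigenvector of the flip. The two products are nonzero and have opposite eigenvalues.
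\end{proof}

For the rest of this section, suppose that Theorem \ref{round} fails, and let $(\lambda,\nu)$ be a counterexample with $|\nu|$ minimal. By Lemma \ref{island}, no lattice diagram has an island, so Theorem \ref{grid} applies. Let $D$ be any diagram with an island.

\begin{lemma}\label{conn}
In every resolution $\Gamma$ of $D$, all edges not contained in the line $x=0$ belong to one connected component.
\end{lemma}

\begin{proof}
We first show how to complete a union $\Gamma'$ of components of $\Gamma$ to a diagram. Summing the vertical components of the half-edges shows that $\Gamma'$ has as many ends on the wall as northward rays. Add half-lines going north from the origin, until both numbers are $n$. List the ends on the wall from left to right, and let $(h_j,1)$ be their half-edges. Here $|h_j|\leq1$ and $\sum_jh_j=0$. Attach a southwest ray to each of the first $m$ ends, and a southeast ray to each of the last $m$. Join the $k$-th end to the next one along the wall, with multiplicity $\sum_{j\leq k}(1-h_j)$ if $k\leq m$, and $\sum_{j>k}(1+h_j)$ if $k\geq m$. These multiplicities are nonnegative, and the result is balanced. It is a diagram for the pair formed by those parts of $\lambda$ and $\nu$ which belong to the ends of $\Gamma'$.

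Take an island of $D$. If it contains a diagonal edge, let $\Gamma_0$ be a component of $\Gamma$ covering that edge. Otherwise it is a single vertex carrying a node $\mathsf X$, and we let $\Gamma_0$ be the component of this node. In both cases the completion of $\Gamma_0$ has an island. Let $(\lambda^0,\nu^0)$ be its pair, and let $(\lambda^1,\nu^1)$ be the pair of the remaining components. The latter admits a real skep, hence a rational one, so $c_{\lambda^1\lambda^1}^{\nu^1}>0$ by \cite{KT}. If $|\nu^0|<|\nu|$, then $(\lambda^0,\nu^0)$ is mixed by minimality, and Lemma \ref{union} gives a contradiction.

So $\nu^1=0$, and all ends of the remaining components lie on $x=0$. Every node has a half-edge pointing strictly to the left and one pointing strictly to the right. Following such half-edges from a node of one of these components, we would reach the origin both by moving left and by moving right. These components therefore have no nodes, and are vertical half-lines in $x=0$.
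\end{proof}

\begin{lemma}\label{poly}
The fractional edges of $D$ form disjoint simple closed polygons with horizontal and vertical sides. Each has constant multiplicity. The vertices of $D$ on such a polygon are exactly its corners, and the other edges at a corner lie on the line bisecting that corner.
\end{lemma}

\begin{proof}
By Theorem \ref{grid}, fractional edges are horizontal or vertical. Let $P$ be a vertex on one of them. Then $P$ lies on exactly one line $\ell$ of $\LL$, neither coordinate of $P$ is an integer, and all diagonal half-edges at $P$ lie on $\ell$. The only possible nodes at $P$ are therefore of types $\mathsf X$ and $\mathsf Y$. We will show that $E$ and $W$ cannot both occur at $P$; the same argument applies to $N$ and $S$. It then follows that the half-edges at $P$ consist of several copies of one node $\mathsf Y$, and of opposite pairs along $\ell$. This gives the lemma, because fractional edges are bounded.

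Suppose that $E$ and $W$ occur. If $N$ and $S$ occur too, take a resolution with a node $\mathsf X$ at $P$. As in Case 1 above, a slide along a cycle through this node produces a vertex off $\LL$, which is impossible.

Otherwise, choose a resolution in which a horizontal edge $e$ passes straight through $P$, and let $\gamma$ be a fractional cycle containing $e$. Suppose that both half-edges along $\ell$ occur at $P$. We may then arrange that a diagonal edge $e'$ passes straight through $P$ as well. By Lemma \ref{conn}, there is a simple path in $\Gamma$ which leaves $P$ along one half of $e'$ and stops on first meeting $\gamma$. Continue along $\gamma$ to $P$, in the direction for which the last half-edge makes an angle of $135^\circ$ with the first. Sliding along this closed path, with a pinch at $P$, moves a diagonal edge. This is impossible.

In the remaining case there is a node $\mathsf Y$ at $P$. Slide along $\gamma$. The node stays at $P$ or moves along $\ell$. If its vertical displacement differs from that of $e$, then for one sign of $s$ the edge $e$ crosses the vertical edge of the node at a point off $\LL$, which is impossible. If the displacements agree, then $\gamma$ traverses $e$ and the horizontal edge of the node in the same direction. In that case, exchange their two coinciding half-edges at $P$. In the new resolution $\gamma$ breaks into two cycles, of which one contains the straight edge and the other contains the node. We are back in the previous situation.
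\end{proof}

A corner of such a polygon is \emph{convex} or \emph{reflex} according as the interior angle is $90^\circ$ or $270^\circ$.

\begin{lemma}\label{notch}
No side with two reflex corners has length less than $\frac14$.
\end{lemma}

\begin{proof}
Let $C$ be one of the polygons, and suppose that $e_0$ is such a side, of length $2t<\frac14$. The bisectors of its two corners are lines of $\LL$. They meet at an even point, at distance $t$ from $e_0$ on its outer side. Since all corners of $C$ lie on bisectors in $\LL$, it follows, by going around $C$, that every side of $C$ lies at distance $t$ inside an integral line. Every corner then has the form $M+(\pm t,\pm t)$, with $M$ an even point.

Number the sides $\ldots,e_{-1},e_0,e_1,\ldots$ cyclically, and orient them away from $e_0$. Say that $e_k$ and $e_{-k}$ form a \emph{channel} if they start near the same even point and run in the same direction on the two sides of one integral line, each with its outer side facing that line. This holds for $k=1$. Given a channel, turn the picture so that it points north, and take as origin the first even point near which one of its sides ends. The two sides lie on $x=\pm t$. A side which ends near the origin does so at height $-t$ if the corner is convex, and at height $t$ if it is reflex. A convex end can only occur after both sides have come from near an earlier even point. There are four cases.

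(a) \emph{One side ends at a convex corner and the other at a reflex corner.} Then $e_{k+1}$ and $e_{-k-1}$ form a channel. This cannot recur indefinitely, because the two sides of a channel are distinct.

(b) \emph{One side ends at a reflex corner, and the other does not end at a convex corner.} The side following the reflex corner runs across the channel into the other side. Since $C$ is simple, it must meet that side at its far end, and it closes up $C$. But then $C$ has four more reflex corners than convex ones, which is absurd.

(c) \emph{One side ends at a convex corner, and the other continues beyond height $t$.} Say the corner is $(-t,-t)$. It has a half-edge $NE$. By balancing, we can continue from there along edges of $D$ which move strictly to the right. These have slope at most one in absolute value, so we reach the line $x=t$ at a height in $[-3t,t]$. This gives a vertex in the interior of a side of $C$, contrary to Lemma \ref{poly}.

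(d) \emph{Both sides end at convex corners.} From each of the corners $(\pm t,-t)$ a diagonal edge heads toward the origin. Follow these two diagonals for as long as they are contained in $D$. If both reach the origin, they form a path between the two corners with one right turn of $90^\circ$, when traversed from left to right.

If not, let $Q$ be a lowest point at which one of them stops; by symmetry, suppose that it is on the left. By Lemma \ref{poly}, $Q$ is a corner of a fractional polygon, with half-edges $N$ and $E$. Its eastward edge has no vertex until it next meets $\LL$, which is at the mirror image $Q'$ of $Q$. By the choice of $Q$, the right diagonal reaches $Q'$. We again obtain a path between the two corners, now with right turns of $45^\circ$ at $Q$ and $Q'$.

Close up either path by the arc $e_{-k},\ldots,e_0,\ldots,e_k$ of $C$. At each corner of $C$ on it, the resulting closed path passes through a node $\mathsf Y$. Its other turns can all be pinched to the same side. Sliding along it moves a diagonal edge, which is impossible.
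\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
Fix $G_0\in\B$ with an island, and choose $0<\eta<\frac14$ smaller than all its positive gaps. Let $\B'$ be the set of $G\in\B$ such that $b_e\geq\eta$ for each edge $e$ whose gap is positive for $G_0$. This set is compact and nonempty. Every member of it has an island, because its zero gaps are among those of $G_0$. Choose $G\in\B'$ maximizing $\sum_{z\in T^+}G(z)$. Lemmas \ref{poly} and \ref{notch} apply to its diagram.

Suppose that there is a fractional polygon $C$. Move all its sides outward by the same small amount, with their full multiplicity. By Lemma \ref{poly}, the corners move along their bisectors, and the combinatorial type of the diagram is unchanged. The function $f$ increases inside $C$ and decreases nowhere, so $\sum_zG(z)$ increases. The only horizontal or vertical edges which become shorter are the sides of $C$ with two reflex corners. By Lemma \ref{notch}, these are longer than $\eta$. The new diagram therefore lies in $\B'$, contradicting the choice of $G$.

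So all edges of $G$ are integral. By Theorem \ref{grid}, $G$ is a lattice diagram. As it has an island, this is a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (iii) says that some real skep has $d(z)<0$ for some $z$. Clearly (i) implies (ii). If (ii) holds, Proposition \ref{known} gives an integer skep for $(N\lambda,N\nu)$ with $d\neq0$. Dividing it by $N$, and applying $\kappa$ if necessary, we obtain (iii). Finally, (iii) implies (i) by Lemma \ref{island} and Theorem \ref{round}.
\end{proof}

By \eqref{trace}, we have
\[
a^{\varepsilon(\nu)}(\lambda,\nu)=\tfrac12(c_{\lambda\lambda}^\nu+F),\qquad
a^{-\varepsilon(\nu)}(\lambda,\nu)=\tfrac12(c_{\lambda\lambda}^\nu-F).
\]
So the first multiplicity is positive exactly when $c_{\lambda\lambda}^\nu>0$, and the second exactly when $(\lambda,\nu)$ is mixed. By \cite{KT} and Theorem \ref{main}, neither condition changes when $(\lambda,\nu)$ is replaced by $(N\lambda,N\nu)$.

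\begin{proof}[Proof of Theorem \ref{sat}]
If $\varepsilon(N\nu)=\varepsilon(\nu)$, the preceding paragraph shows that $a^\pm(N\lambda,N\nu)>0$ if and only if $a^\pm(\lambda,\nu)>0$. This covers all odd $N$. The only other possibility is that $N$ is even, $\varepsilon(\nu)=-1$ and $\varepsilon(N\nu)=1$. In that case $a^-(N\lambda,N\nu)>0$ implies $c_{\lambda\lambda}^\nu>0$, and hence $a^-(\lambda,\nu)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
The real skeps are described by $O(n^2)$ linear constraints in $O(n^2)$ variables. By \cite{KT}, $c_{\lambda\lambda}^\nu>0$ if and only if this system is feasible. Suppose that it is. For each square tile with center $z$, and each pair $z_1,z_2$ of its opposite corners, maximize $g(z_1)+g(z_2)-2g(z)$ over the real skeps. By Theorem \ref{main}, the pair is mixed if and only if one of these $O(n^2)$ maxima is positive. Each linear program can be solved in polynomial time, and the sign $\varepsilon(\nu)$ then tells us which square is governed by which condition.
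\end{proof}

\begin{rem}
The constraint matrices above have entries $0$ and $\pm1$, so the linear programs can be solved in strongly polynomial time \cite{Ta}. We have also shown that each of the functions $N\mapsto a^\pm(N\lambda,N\nu)$ is either always zero or always positive on the odd positive integers, and likewise on the even ones. This is the strong form of saturation envisaged in \cite{Mu}, which is known to fail for Kronecker coefficients \cite{BOR}.
\end{rem}

\end{document}
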